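\documentclass[11pt]{article}
\usepackage[margin=25.4mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\roman*),itemsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{Erd\H{o}s-P\'osa dualities for Graph Minors\\ have an exponential gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Thomas conjectured, and Liu proved, that every graph contains either $k$ models of an $H$-minor that use no vertex more than twice, or a set of at most $f(k,H)$ vertices meeting all such models. For connected planar $H$, the function $f$ can be chosen polynomial in $k$ and $|V(H)|$. The structure theorem on which the general case rests is now also known to have polynomial bounds.

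We prove that $f$ admits no polynomial bound, already for $k=3$. There are $3$-connected graphs $H$ on at most $h$ vertices and graphs $G$ in which every three $H$-models have a common vertex, while $2^{\Omega(h/\sqrt{\log h})}$ vertices are needed to meet them all. The gap persists for every fixed congestion and for fractional packings. With $\log h$ in place of $\sqrt{\log h}$, it also occurs in $K_6$-minor-free graphs, and for subdivisions of planar graphs in planar graphs. As a consequence, the class of graphs that are one vertex away from being $H$-minor-free can have an excluded minor on $2^{\Omega(h/\sqrt{\log h})}$ vertices.
\end{abstract}

\section{Introduction}

An \emph{$H$-model} in a graph $G$ is a subgraph of $G$ that has $H$ as a minor. We write $\tau_H(G)$ for the minimum size of a vertex set meeting every $H$-model in $G$. The obvious reason for $\tau_H(G)$ to be large is the presence of many disjoint $H$-models. Extending the theorem of Erd\H{o}s and P\'osa on cycles \cite{EP65}, Robertson and Seymour \cite{RS86} proved that this is essentially the only reason if and only if $H$ is planar.

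\paragraph{Half-integral packings.}
A family of subgraphs is a \emph{half-integral packing} if no vertex belongs to more than two of its members. Thomas conjectured that this relaxation restores the duality for all $H$. A proof was announced by Norin, and the first published one is due to Liu.

\begin{proposition}[\cite{Liu22}]\label{prop:liu}
For every graph $H$ and every positive integer $k$ there is a least integer $f(k,H)$ such that every graph $G$ has a half-integral packing of $k$ $H$-models or satisfies $\tau_H(G)\le f(k,H)$.
\end{proposition}

Paul, Protopapas, Thilikos, and Wiederrecht \cite{PPTW24} gave a constructive proof, with $f(k,H)\le 2^{k^{\mathcal O_H(1)}}$. One of their main tools grew into the \emph{Local Structure Theorem with finite index} \cite{PPTW25}. This theorem keeps track of which kinds of subgraphs are attached to the surface part of a graph, and of how they are spread over it.

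\paragraph{The dependence on the pattern.}
The bounds in \cite{PPTW25} are exponential, and its authors discuss what it would take to make them polynomial. Much of the surrounding theory has already made this transition: the Grid Theorem \cite{CC16}, the Graph Minor Structure Theorem \cite{GSW25}, and the homogenization of flat walls \cite{GSW26}. In particular, for connected planar $H$, the argument of \cite{RS86} combined with \cite{CC16} bounds $f(k,H)$ by a polynomial in $k$ and $|V(H)|$. For the Erd\H{o}s-P\'osa dualities, this program leads to the following question.
\begin{quote}
\textsl{Is $f(k,H)$ bounded by a polynomial in $k$ and $|V(H)|$?}
\end{quote}

\paragraph{An exponential lower bound.}
We answer this question in the negative. Let $\mathcal M$ be a family of subgraphs of $G$, and let $\theta$ and $m$ be positive integers. A \emph{$(\theta,m)$-bottleneck} for $\mathcal M$ is a set $N$ of $\theta+m-1$ vertices of $G$ such that
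\begin{itemize}
\item[$\mathbf B_1$:] every member of $\mathcal M$ contains at least $\theta$ vertices of $N$, and
\item[$\mathbf B_2$:] every set of fewer than $m$ vertices of $G$ is disjoint from some member of $\mathcal M$.
\end{itemize}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that, for every sufficiently large $h$, there are a $3$-connected graph $H$ on at most $h$ vertices and an integer $\theta\ge 2^{ch/\sqrt{\log h}}$ with the following property. For every $m\ge1$, some graph $G$ has a $(\theta,m)$-bottleneck for its $H$-models.

Moreover, if we only ask for $\theta\ge 2^{ch/\log h}$, then $H$ can be chosen so that all these graphs $G$ are $K_6$-minor-free.
\end{theorem}

Different choices of $m$ give different lower bounds. Let $\tau^*_H(G)$ be the minimum total weight of a non-negative vertex weighting under which every $H$-model has weight at least $1$. By linear programming duality, this is also the fractional packing number of $H$-models.

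\begin{corollary}\label{cor:main}
Let $H$ and $\theta$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item For every $r\ge2$ there is a graph $G$ in which any $r$ $H$-models have a common vertex and $\tau_H(G)\ge\theta/(r-1)$.
\item For every $k\ge3$ we have $f(k,H)\ge k\theta/8$.
\item There is a graph $G$ with $\tau^*_H(G)<2$ and $\tau_H(G)=\theta$.
\item For every $k\ge1$, the minor-closed class $\{G\mid\tau_H(G)\le k\}$ has an excluded minor on at least $\lceil k/2\rceil\cdot\theta$ vertices.
\end{enumerate}
\end{corollary}

Thus no relaxation of half-integrality to a larger fixed congestion gives a polynomial bound, and the natural linear program for hitting minors has an exponential integrality gap. Item iv) complements the upper bounds of Sau, Stamoulis, and Thilikos \cite{SST23} on these excluded minors. We are not aware of an earlier lower bound, for $f$ or for the integrality gap, that is superpolynomial in $|V(H)|$.

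Liu's theorem also applies to subdivisions, with or without restrictions on the branch vertices. In these settings the gap is exponential even when all graphs involved are planar.

\begin{theorem}\label{thm:planar}
There is a constant $c>0$ such that the following hold.
\begin{enumerate}
\item For every sufficiently large $h$ there are a connected planar graph $H$ on at most $h$ vertices and an integer $\theta\ge2^{ch/\log h}$ such that, for every $m\ge1$, some planar graph has a $(\theta,m)$-bottleneck for its subdivisions of $H$.
\item For all $n\ge2$ and $m\ge1$ there is a planar graph with disjoint vertex sets $S_0,T_0,\dots,S_{n-1},T_{n-1}$ that has a $(2^n-1,m)$-bottleneck for the linkages consisting of one $S_j$-$T_j$-path for each $j$.
\end{enumerate}
\end{theorem}

\paragraph{Spirals.}
That a few curves in the plane can be forced to cross a given curve exponentially often goes back to Kratochv\'il and Matou\v sek \cite{KM91}. The closest predecessor of our work is the planar vital linkage of exponential treewidth found by Adler and Krause \cite{AK19}, see also \cite{AKKLST11}. It has since been used for lower bounds on kernelization \cite{WZ23} and on irrelevant-vertex theorems \cite{CGKTW26}. The order of our terminals, the numbers of edges passing behind them, and the resulting spiral are all taken from \cite{AK19}. Lemma~\ref{lem:spiral} is a counting version of their uniqueness lemma, extended to parallel paths and proved differently. Marking terminals by non-planar gadgets is a standard device. So is attaching many copies of a gadget to a wall and letting them compete for one resource, see \cite{PPTW24,PTW26}.

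A vital linkage by itself says nothing about $f$, because a single vertex meets all its solutions. Nor can one simply add room: Adler and Krause observe that one extra edge in the wrong place lets the whole spiral unwind. We therefore need a graph that survives exponentially many deletions while offering no spare room to any model. To get one, we give every terminal many copies, each with its own \textsl{exact} supply of edges passing behind it. Only one cut is shared by all copies and has room to spare. This cut is placed after the last doubling, where the extra room can no longer unwind the spiral.

\paragraph{Brief outline.}
Section~\ref{sec:spiral} contains the topological argument. In Section~\ref{sec:host} we build the graphs $G$ and $H$, and prove versions of $\mathbf B_1$ and $\mathbf B_2$ for systems of paths. Section~\ref{sec:gadgets} shows that every $H$-model contains such a system. The theorems are assembled in Section~\ref{sec:proofs}. The proofs use no structure theorem.

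\paragraph{Future work.}
We prove only lower bounds, and we do not determine the true dependence of $f$ on $H$. Our patterns consist of many non-planar pieces that lie behind separations of order three, so the method does not reach $4$-connected graphs. It remains open whether $f(k,H)$ is polynomial in $k$ and $|V(H)|$ for $4$-connected $H$, and in particular for cliques.

\section{Preliminaries}

Graphs are finite and simple. For integers $a\le b$ we write $[a,b]=\{a,\dots,b\}$, and $[b]=[1,b]$.

\paragraph{Minors.}
A \emph{system of branch sets} for $F$ in $G$ assigns pairwise disjoint, non-empty, connected sets $\mu(v)\subseteq V(G)$ to the vertices $v$ of $F$, so that $\mu(u)$ and $\mu(v)$ are joined by an edge whenever $uv\in E(F)$. Such a system exists if and only if $F$ is a minor of $G$. To \emph{dissolve} a vertex of degree two is to contract one of its edges. The \emph{join} $F\vee J$ is the disjoint union of $F$ and $J$ together with all edges between them.

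\paragraph{Arcs.}
All arcs are simple and polygonal. A \emph{cross-cut} of a closed disk is an arc in the disk that meets the boundary in precisely its two ends. It divides the rest of the disk into two \emph{sides}, each containing one of the two boundary arcs between its ends.

\paragraph{Bottlenecks.}
All our applications go through the following count.

\begin{observation}\label{obs:count}
Let $N$ be a $(\theta,m)$-bottleneck for $\mathcal M$.
\begin{enumerate}
\item A smallest vertex set meeting all members of $\mathcal M$ has size $m$.
\item If $(r-1)(m-1)<\theta$, then any $r$ members of $\mathcal M$ have a common vertex.
\item Some vertex weighting of total weight $1+(m-1)/\theta$ gives every member of $\mathcal M$ weight at least $1$.
\end{enumerate}
\end{observation}
\begin{proof}
By $\mathbf B_1$, each member misses at most $m-1$ vertices of $N$. Hence any $m$ vertices of $N$ meet all members, which together with $\mathbf B_2$ gives i). Any $r$ members miss at most $r(m-1)$ vertices of $N$ in total, and under the assumption of ii) this is less than $|N|$. For iii), give each vertex of $N$ weight $1/\theta$.
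\end{proof}

\section{Forcing a spiral}\label{sec:spiral}

Throughout the paper we fix integers $n\ge2$ and $w\in\{1,3\}$, and set
\[
\theta:=w(2^n-1).
\]
In this section we show that $wn$ arcs in a disk can be forced to meet a cross-cut $\theta$ times.

\paragraph{Types.}
There are $2n$ \emph{types} $s_j,t_j$, $j\in[0,n-1]$. Their \emph{capacities} are
\[
c(t_j):=0\qquad\text{and}\qquad c(s_j):=w(2^j-1).
\]
The \emph{standard order} lists all types except $s_{n-1}$ as
\[
t_0,\quad t_1,s_0,\quad t_2,s_1,\quad\dots,\quad t_{n-1},s_{n-2}.
\]

\paragraph{Configurations.}
A \emph{configuration} in a closed disk consists of $2n$ distinct interior points, which we name by the types, and of the following objects.
\begin{itemize}
\item For every type $x\neq s_{n-1}$, an arc $\rho(x)$ from $x$ to a boundary point, its \emph{foot}, and otherwise disjoint from the boundary. These \emph{rays} are pairwise disjoint and avoid $s_{n-1}$. Their feet appear along the boundary in the standard order.
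\item For every $j\in[0,n-1]$, a union $Q_j$ of $w$ internally disjoint arcs from $s_j$ to $t_j$ in the interior of the disk. The sets $Q_j$ are pairwise disjoint.
\end{itemize}
We require that, for every ray, $\rho(x)\setminus\{x\}$ contains at most $c(x)$ points of $Q_0\cup\dots\cup Q_{n-1}$.

For $j\in[0,n-1]$, let $Z_j$ be the union of the first $2j+1$ rays, namely those of $t_0,\dots,t_j$ and $s_0,\dots,s_{j-1}$. Let $U_j$ be the open boundary arc that starts at the last of their feet and continues, in the direction of the standard order, until it returns to the foot of $\rho(t_0)$.

A \emph{$j$-ray} is an arc from $s_j$ to a point of $U_j$ that avoids $Z_j$ and meets the boundary only in that point. Note that $\rho(s_j)$ is a $j$-ray for every $j\le n-2$. A \emph{$j$-cut} is a cross-cut with both ends in $U_j$ that has $s_j$ on one side and all of $Z_j$ on the other.

\begin{lemma}[Spiral lemma]\label{lem:spiral}
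In every configuration and for every $j\in[0,n-1]$,
\begin{itemize}
\item[$(a_j)$] every $j$-ray contains at least $w(2^j-1)$ points of $Q_0\cup\dots\cup Q_{j-1}$, and
\item[$(b_j)$] every $j$-cut contains at least $w(2^{j+1}-1)$ points of $Q_0\cup\dots\cup Q_j$.
\end{itemize}
\end{lemma}
\begin{proof}
Statement $(a_0)$ is trivial. We proceed by induction, in two steps.

\smallskip
\textbf{Step 1: $(a_j)$ implies $(b_j)$.}
Let $B$ be a $j$-cut. Since $t_j\in Z_j$, the points $s_j$ and $t_j$ lie on different sides of $B$. The $w$ arcs of $Q_j$ therefore meet $B$ in at least $w$ distinct points.

Follow one of these arcs from $s_j$ to its first point $z$ on $B$, and call this initial segment $P$. It stays on the side of $s_j$ until it reaches $z$, so it avoids $Z_j$. The point $z$ divides $B$ into two arcs $B'$ and $B''$, and both $P\cup B'$ and $P\cup B''$ are $j$-rays. As $P\subseteq Q_j$, statement $(a_j)$ shows that each of $B'\setminus\{z\}$ and $B''\setminus\{z\}$ contains at least $w(2^j-1)$ points of $Q_0\cup\dots\cup Q_{j-1}$. In total we have found $2w(2^j-1)+w=w(2^{j+1}-1)$ points on $B$.

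\smallskip
\textbf{Step 2: for $j\le n-2$, statements $(a_0),\dots,(a_j)$ and $(b_j)$ imply $(a_{j+1})$.}
Let $i\le j$. By $(a_i)$, the ray $\rho(s_i)$ already contains $c(s_i)$ points of $Q_0\cup\dots\cup Q_{i-1}$. Its capacity is exhausted, so $Q_{j+1}$ avoids it. The set $Q_{j+1}$ also avoids $\rho(t_i)$, which has capacity zero. Hence $Q_{j+1}$ is disjoint from $Z_j\cup\rho(s_j)$.

Let $R$ be a $(j+1)$-ray. The set $\rho(t_{j+1})\cup Q_{j+1}\cup R$ is connected and is disjoint from $Z_j\cup\rho(s_j)$. It meets the boundary only in the foot of $\rho(t_{j+1})$ and the end of $R$, so it contains a cross-cut $B$ between these two points. Along the boundary we encounter the feet of $Z_j$, the foot of $\rho(t_{j+1})$, the foot of $\rho(s_j)$, and the end of $R$, in this order. Thus both ends of $B$ lie in $U_j$, and $\rho(s_j)$ and $Z_j$ lie on different sides of $B$. That is, $B$ is a $j$-cut.

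By $(b_j)$, it contains at least $w(2^{j+1}-1)$ points of $Q_0\cup\dots\cup Q_j$. None of them lies on $\rho(t_{j+1})$ or $Q_{j+1}$, so they all lie on $R$.
\end{proof}

\section{Building the host and the pattern}\label{sec:host}

In this section we assume that every type $x$ comes with a connected graph $F_x$ that has $w$ pairwise adjacent \emph{roots} $z_1,\dots,z_w$. The graphs $F_x$ will be chosen in Section~\ref{sec:proofs}.

\subsection{Sockets and the neck}

\paragraph{Sockets.}
Let $x$ be a type and $c=c(x)$. A \emph{socket} of type $x$ consists of
\begin{itemize}
\item a sequence $p_1,\dots,p_{2c+w}$ of vertices, its \emph{ports},
\item the $c$ nested edges $p_ip_{2c+w+1-i}$, $i\in[c]$, its \emph{arches},
\item a copy of $F_x$, its \emph{gadget}, and
\item the $w$ edges $z_ip_{c+i}$, $i\in[w]$, its \emph{legs}.
\end{itemize}
A socket of type $s_{n-1}$ has $\theta$ ports. If we take one socket of each of the other types, then together they also have
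\[
wn+\sum_{j=0}^{n-2}w(2^{j+1}-1)=\theta
\]
ports.

\paragraph{The host.}
For $m\ge1$ we define $G_m$ as follows. Take a \emph{left grid} and a \emph{right grid}, each with $m\theta$ rows and $2\theta+m$ columns.

Divide the leftmost column of the left grid, from top to bottom, into intervals that serve as the ports of $m$ sockets of type $t_0$, then $m$ sockets of type $t_1$, then $m$ sockets of type $s_0$, and so on in the standard order. Similarly, let the rightmost column of the right grid serve as the ports of $m$ sockets of type $s_{n-1}$.

Finally, for every $i\in[\theta+m-1]$, add a vertex adjacent to the right end of row $i$ of the left grid and to the left end of row $i$ of the right grid. These vertices form the \emph{neck} $N$.

If we shrink every gadget to a point, then $G_m$ has a natural plane drawing inside a rectangle. The arches of each socket are drawn nested outside the grids, and the gadget lies under the innermost arch. Different sockets on the same side occupy disjoint horizontal strips. The drawing remains plane if each gadget is reduced to the clique on its roots instead of a point.

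\paragraph{Connections.}
A \emph{connection} in $G_m$ consists of one chosen socket of each type and, for every $j$, of $w$ paths between the chosen gadgets of types $s_j$ and $t_j$. These $wn$ paths must be pairwise vertex-disjoint and have no internal vertex in a chosen gadget.

\begin{lemma}\label{lem:neck}
The paths of every connection in $G_m$ contain at least $\theta$ vertices of $N$.
\end{lemma}
\begin{proof}
Shrink every gadget to a point and consider the drawing above. A path that passes through a gadget that is not chosen uses two of its at most three legs. So such a gadget is visited at most once in total. Hence the paths become pairwise disjoint sets $Q_0,\dots,Q_{n-1}$, where $Q_j$ is a union of $w$ internally disjoint arcs between the chosen points of types $s_j$ and $t_j$.

From the chosen point of each type $x\ne s_{n-1}$, draw a horizontal ray $\rho(x)$ to the left side of the rectangle. It crosses each of the $c(x)$ arches of its own socket once and, apart from its starting point, meets nothing else in the drawing. The feet appear in the standard order, so we have a configuration.

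The vertical cross-cut through $N$ has its ends on the top and bottom sides of the rectangle, and separates $s_{n-1}$ from all rays. It is therefore an $(n-1)$-cut. It meets the drawing only in $N$, so the claim follows from statement $(b_{n-1})$ of Lemma~\ref{lem:spiral}.
\end{proof}

\subsection{Routing around a deleted set}

Let $\Gamma_0$ consist of one socket of each type and $\theta$ additional edges, called \emph{threads}. The $i$-th thread joins the $i$-th port of the socket of type $s_{n-1}$ to the $i$-th port of the other sockets, listed in the standard order. For $a\in[2^n-1]$, the threads $w(a-1)+1,\dots,wa$ form \emph{band} $a$.

We obtain $\Gamma$ from $\Gamma_0$ as follows. For every $j\in[n-1]$, subdivide each of the $2w$ threads in bands $2^j-1$ and $2^j$ exactly $w$ times. Then, for every $i\in[w]$ and every two consecutive threads among these $2w$, join their $i$-th subdivision vertices from the left by an edge. We call the new edges \emph{rungs}.

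\begin{lemma}\label{lem:routing}
For every $X\subseteq V(G_m)$ with $|X|<m$, the graph $G_m-X$ contains a subdivision of $\Gamma$.

Moreover, the sockets of $\Gamma$ become sockets of $G_m$ of the same types, and each thread becomes a path with exactly one vertex in $N$.
\end{lemma}
\begin{proof}
Let the \emph{territory} of a socket be its gadget together with the grid rows that contain its ports. Territories are pairwise disjoint, so for each type we can choose a socket whose territory avoids $X$. Let $a_1<\dots<a_\theta$ be the rows of the left grid that contain the chosen ports.

Each vertex of $N$ forms a path with the two rows it joins, and these $\theta+m-1$ paths are pairwise disjoint. Choose $\theta$ of them that avoid $X$, say in rows $b_1<\dots<b_\theta$. Finally, each grid has at least $2\theta\ge\theta+w$ columns that contain no port and avoid $X$. Call these columns \emph{clean}.

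In the left grid, let the $i$-th path follow row $a_i$ from its port to one of the first $\theta$ clean columns, follow that column to row $b_i$, and then follow row $b_i$ to the neck. Different paths turn in different columns. Among the paths with $a_i<b_i$, those of larger index turn first. Among the paths with $a_i>b_i$, those of smaller index turn first.

We check that paths $i<i'$ are disjoint. Suppose that $a_i<b_i$ and $a_{i'}<b_{i'}$. Before the column where path $i$ turns, it lies in row $a_i$, above all of path $i'$. From that column on, path $i'$ lies in row $b_{i'}$, below all of path $i$. The case $a_i>b_i$ and $a_{i'}>b_{i'}$ is symmetric. In every other case the two paths use disjoint sets of rows.

Route the right grid in the same way. This realizes all threads. In the next $w$ clean columns of the left grid, the $i$-th path lies in row $b_i$ for every $i$. Segments of these columns realize the rungs.
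\end{proof}

\subsection{The pattern}

Every port has degree two in $\Gamma_0$. Hence the edges of $\Gamma_0$ outside the gadgets form paths between roots and possibly cycles. The next lemma determines them.

\begin{lemma}\label{lem:strips}
For every $j\in[0,n-1]$, the legs of the sockets of types $t_j$ and $s_j$ are joined in $\Gamma_0$ by $w$ disjoint paths. These paths contain precisely the bands $a$ such that $2^j$ is the largest power of two dividing $a$.
\end{lemma}
\begin{proof}
The positions of the sockets can be read off from the standard order.
\begin{itemize}
\item The socket of type $t_j$ has its legs at band $2^j$.
\item For $j\le n-2$, the socket of type $s_j$ covers the bands $a$ with $2^{j+1}<a<2^{j+2}$. Its legs are at band $3\cdot2^j$, and its arches join each other band $a$ to band $3\cdot2^{j+1}-a$.
\item The socket of type $s_{n-1}$ has its legs at band $2^{n-1}$, and its arches join each other band $a$ to band $2^n-a$.
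\end{itemize}
Arches thus join whole bands to whole bands, and they preserve the largest power of two dividing the index. The $w$ paths that leave the gadget of type $t_j$ travel together from band to band until they reach another gadget. The only other gadget whose legs lie at an odd multiple of $2^j$ is that of type $s_j$.

It remains to see that no thread lies on a cycle outside the gadgets. Apply Lemma~\ref{lem:routing} with $m=1$ and $X=\emptyset$. The $wn$ paths above become a connection in $G_1$, with one vertex of $N$ for each thread they use. By Lemma~\ref{lem:neck}, they use all $\theta$ threads.
\end{proof}

Let $H_0$ and $H$ be obtained from $\Gamma_0$ and $\Gamma$, respectively, by dissolving all ports. By Lemma~\ref{lem:strips}, the graph $H_0$ has $n$ components. The $j$-th consists of $F_{s_j}$, $F_{t_j}$, and a perfect matching between their roots. Deleting the rungs from $H$ leaves a subdivision of $H_0$.

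\begin{lemma}\label{lem:pattern}
Suppose that every $F_x$ has $q$ vertices. Then $H$ has $2nq+2w^2(n-1)$ vertices. Moreover,
\begin{enumerate}
\item if $w=1$ and every $F_x$ is planar, then $H$ is connected and planar, and
\item if $w=3$ and every $F_x$ is $3$-connected, then $H$ is $3$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertex count is immediate. By Lemma~\ref{lem:strips}, for $j\in[n-1]$, band $2^j$ lies on the paths between $F_{s_j}$ and $F_{t_j}$, while the odd band $2^j-1$ lies on those between $F_{s_0}$ and $F_{t_0}$. For $w=1$, the graph $H$ therefore arises from a tree by replacing its leaves with the graphs $F_x$. This gives i).

Let $w=3$. Let $D_j$ consist of $F_{s_j}$, $F_{t_j}$, the three paths between them, and the rungs with both ends on these paths. Arches reverse the order within a band and so preserve its middle thread. Hence $D_j$ consists of a grid with three rows whose first and last columns are matched to the roots of the two gadgets.

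Delete at most two vertices from $D_j$. What remains of each gadget is connected, and one of the three paths still joins the two gadgets. Every grid vertex $v$ has three paths to the gadgets that share only $v$: two along its own row, and a third that steps to an adjacent row and follows it. If $v$ is not deleted, one of these paths survives. So $D_j$ is $3$-connected.

For every $j\in[n-1]$, the remaining rungs form a matching of size three between $D_j$ and $D_0$. It follows that $H$ is $3$-connected.
\end{proof}

\section{Locating the gadgets}\label{sec:gadgets}

We now show that, for suitable gadgets, every occurrence of $H$ in $G_m$ contains a connection. We call the family $(F_x)$ \emph{distinguishable} if its members are pairwise non-isomorphic and all have the same number of vertices and the same number of edges.

\subsection{Minors}

\begin{lemma}\label{lem:localize}
Let $w=3$, let $F$ be a $4$-connected non-planar graph, and let $\mu$ be a system of branch sets for $F$ in $G_m$. Then there is a gadget $C$ such that the sets $\mu(v)\cap V(C)$ form a system of branch sets for $F$ in $C$.
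\end{lemma}
\begin{proof}
Let $C$ be a gadget and let $Z$ be its set of roots. The set $Z$ induces a triangle and separates $C-Z$ from $G_m-V(C)$. At most three branch sets meet $Z$. As $F$ is $4$-connected, the union of the other branch sets is connected, so it lies in $C-Z$ or in $G_m-V(C)$.

Suppose that the first case occurs for some $C$. Then every branch set meets $C$. The intersections with $C$ are connected, because any excursion outside $C$ can be replaced by an edge of $Z$. If two branch sets are joined by an edge that is not in $C$, then both meet $Z$, so they are also joined inside $C$. Thus $C$ is as required.

Otherwise, no branch set lies among the non-root vertices of a single gadget. Delete the non-root vertices of all gadgets. Every branch set stays non-empty. As before, the triangles on the roots keep the branch sets connected and preserve their adjacencies. The remaining graph is planar and has $F$ as a minor, a contradiction.
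\end{proof}

\begin{lemma}\label{lem:minor}
Let $w=3$ and let $(F_x)$ be a distinguishable family of $4$-connected non-planar graphs. Then every $H$-model in $G_m$ contains the paths of a connection.
\end{lemma}
\begin{proof}
An $H$-model contains a system of branch sets $\mu$ for $H_0$. For every type $x$, apply Lemma~\ref{lem:localize} to the branch sets of $F_x$, and let $C_x$ be the resulting gadget. Since $C_x$ and $F_x$ have equally many vertices, each branch set of $F_x$ contains exactly one vertex of $C_x$, and these are all the vertices of $C_x$. Since they also have equally many edges, $C_x$ is isomorphic to $F_x$. So $C_x$ has type $x$, and we choose its socket.

Let $zz'$ be one of the three edges of $H_0$ between $F_{s_j}$ and $F_{t_j}$. The set $\mu(z)\cup\mu(z')$ is connected in the model and meets both $C_{s_j}$ and $C_{t_j}$. It therefore contains a path between these gadgets that has no internal vertex in either of them. This path avoids the other chosen gadgets, whose vertices lie in other branch sets. The $3n$ edges $zz'$ form a matching, so the $3n$ paths are pairwise disjoint.
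\end{proof}

\subsection{Subdivisions}

\begin{lemma}\label{lem:subdivision}
Let $w=1$ and let $(F_x)$ be a distinguishable family of $2$-connected graphs, each with a vertex of degree at least five. Then every subdivision of $H$ in $G_m$ contains the paths of a connection.
\end{lemma}
\begin{proof}
A subdivision of $H$ contains a subdivision of $H_0$. The part of it that corresponds to $F_x$ is $2$-connected. Every leg is a bridge of $G_m$, so this part lies in a gadget or avoids all gadgets. The latter is impossible, because vertices outside the gadgets have degree at most four. By counting vertices and edges, the part is a whole gadget and is isomorphic to $F_x$, so this gadget has type $x$. The subdivisions of the remaining $n$ edges of $H_0$ are the required paths.
\end{proof}

\section{Proving the lower bounds}\label{sec:proofs}

It remains to find $2n$ small gadgets. Note that $K_i\vee J$ determines $J$ up to isomorphism for any fixed $i$, since its complement is the complement of $J$ plus $i$ isolated vertices. We also use that there are $2^{\Omega(p)}$ pairwise non-isomorphic planar triangulations on $p$ vertices \cite{Tut62}.

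\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $w=3$. For some number $e$, there are at least
\[
\frac{2^{\binom p2}}{p!\,\bigl(\binom p2+1\bigr)}
\]
pairwise non-isomorphic graphs with $p$ vertices and $e$ edges. This is at least $2n$ for some $p\in\mathcal O(\sqrt{\log n})$. Choose $2n$ such graphs $J_x$, and let $F_x:=K_4\vee J_x$, with three vertices of the $K_4$ as roots. These graphs are $4$-connected, contain $K_5$, and form a distinguishable family.

By Lemma~\ref{lem:pattern}, the graph $H$ is $3$-connected and has $\mathcal O(n\sqrt{\log n})$ vertices. For every $m$, the neck of $G_m$ satisfies $\mathbf B_1$ for the $H$-models by Lemmas~\ref{lem:minor} and~\ref{lem:neck}. It satisfies $\mathbf B_2$ by Lemma~\ref{lem:routing}, as $\Gamma$ is a subdivision of $H$. Given $h$, we can take $n\in\Omega(h/\sqrt{\log h})$ with $|V(H)|\le h$. Since $\theta=3(2^n-1)$, the first statement follows.

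For the second statement, let the $J_x$ be pairwise non-isomorphic planar triangulations on $p\in\mathcal O(\log n)$ vertices, where $p\ge4$. Let $F_x:=K_1\vee J_x$, with any triangle as roots. Each $J_x$ is $3$-connected, has a $K_4$-minor, and has no $K_5$-minor. So each $F_x$ is $4$-connected, has a $K_5$-minor, and has no $K_6$-minor. The family is distinguishable, and the argument above applies with $n\in\Omega(h/\log h)$. Finally, Lemma~\ref{lem:localize} with $F=K_6$ shows that $G_m$ has no $K_6$-minor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $w=1$. For i), let the $F_x$ be pairwise non-isomorphic planar triangulations on $p\in\mathcal O(\log n)$ vertices, where $p\ge7$. Each has average degree $6-12/p>4$, and hence a vertex of degree at least five. The graph $G_m$ is planar, since the gadgets are attached by bridges. By Lemma~\ref{lem:pattern}, $H$ is connected and planar and has $\mathcal O(n\log n)$ vertices. Lemmas~\ref{lem:subdivision} and~\ref{lem:neck} give $\mathbf B_1$, and Lemma~\ref{lem:routing} gives $\mathbf B_2$.

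For ii), let every $F_x$ be a single vertex, and let $S_j$ and $T_j$ be the sets of gadgets of types $s_j$ and $t_j$. The linkages in question are exactly the path systems of connections. Lemma~\ref{lem:neck} gives $\mathbf B_1$, and Lemmas~\ref{lem:routing} and~\ref{lem:strips} give $\mathbf B_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Items i) and iii) follow from Observation~\ref{obs:count}, with $m=\lceil\theta/(r-1)\rceil$ and $m=\theta$ respectively.

For ii), take the disjoint union of $\lfloor(k-1)/2\rfloor$ copies of the graph from i) with $r=3$. As $H$ is connected, every $H$-model contains one that lies in a single copy, and $\tau_H$ is additive over the copies. No copy has a half-integral packing of three models, so the union has none of $k$ models. Thus $f(k,H)\ge\lfloor(k-1)/2\rfloor\cdot\theta/2\ge k\theta/8$.

For iv), take $G$ with a $(\theta,2)$-bottleneck $N$, so that $\tau_H(G)=2$. Let $G'$ be a minor-minimal minor of $G$ with $\tau_H(G')=2$, and let $\mu$ be a system of branch sets for $G'$ in $G$. For every $v\in V(G')$, the graph $G'-v$ has an $H$-minor. Hence the branch sets $\mu(u)$ with $u\ne v$ together contain an $H$-model $M_v$ of $G$. No vertex lies in all the $M_v$, while each $M_v$ misses at most one of the $\theta+1$ vertices of $N$. Therefore $|V(G')|\ge\theta+1$.

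Now take the disjoint union of $\lceil k/2\rceil$ copies of $G'$ and, if $k$ is even, one copy of $H$. By additivity, this graph has $\tau_H=k+1$, and each of its proper minors has $\tau_H\le k$.
\end{proof}

\section{Remarks and extensions}

\paragraph{Local structure with finite index.}
In the terminology of \cite{PPTW25}, the hosts of Theorem~\ref{thm:main} have a vortex-free decomposition in the sphere, without apex vertices, whose cells are the gadgets and single edges. An index of capacity $\mathcal O(n)$ tells all kinds of cells apart. So the gap is not caused by vortices, by the genus, or by a large number of indices. In particular, no improvement of the homogenization and coarsening steps of \cite{PPTW25} can make the resulting Erd\H{o}s-P\'osa duality polynomial in $H$.

\paragraph{Edge packings.}
Vertices of $N$ have degree two, and a connection passes through those it contains. So in Corollary~\ref{cor:main}\,i), any $r$ models even have a common edge. A set of edges meeting all models has size at least $\tau_H(G)$, since we may pick one end of each edge. The same lower bound thus holds for the edge version of the duality.

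\paragraph{The size of the host.}
For $m=\theta$, the graph $G_m$ has $\mathcal O(\theta^3)$ vertices. The integrality gap in Corollary~\ref{cor:main}\,iii) is therefore $\Omega(|V(G)|^{1/3})$, for a pattern on only $\mathcal O\bigl(\log|V(G)|\sqrt{\log\log|V(G)|}\bigr)$ vertices.

\begin{thebibliography}{99}\small

\bibitem{AKKLST11} I.~Adler, S.~G.~Kolliopoulos, P.~K.~Krause, D.~Lokshtanov, S.~Saurabh, and D.~M.~Thilikos. Tight bounds for linkages in planar graphs. In \emph{ICALP}, 2011.

\bibitem{AK19} I.~Adler and P.~K.~Krause. A lower bound on the tree-width of graphs with irrelevant vertices. \emph{J. Combin. Theory Ser. B}, 137, 2019. arXiv:1901.04325.

\bibitem{CGKTW26} D.~Cavallaro, M.~Gorsky, S.~Kreutzer, D.~M.~Thilikos, and S.~Wiederrecht. Optimal bounds for the $k$-Disjoint Paths problem. arXiv:2605.14902, 2026.

\bibitem{CC16} C.~Chekuri and J.~Chuzhoy. Polynomial bounds for the grid-minor theorem. \emph{J. ACM}, 63(5), 2016.

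\bibitem{EP65} P.~Erd\H{o}s and L.~P\'osa. On independent circuits contained in a graph. \emph{Canad. J. Math.}, 17:347--352, 1965.

\bibitem{GSW25} M.~Gorsky, M.~T.~Seweryn, and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. arXiv:2504.02532, 2025.

\bibitem{GSW26} M.~Gorsky, M.~T.~Seweryn, and S.~Wiederrecht. The price of homogeneity is polynomial. arXiv:2602.01882, 2026.

\bibitem{KM91} J.~Kratochv\'il and J.~Matou\v sek. String graphs requiring exponential representations. \emph{J. Combin. Theory Ser. B}, 53:1--4, 1991.

\bibitem{Liu22} C.-H.~Liu. Packing topological minors half-integrally. \emph{J. London Math. Soc.}, 106, 2022.

\bibitem{PPTW24} C.~Paul, E.~Protopapas, D.~M.~Thilikos, and S.~Wiederrecht. Obstructions to Erd\H{o}s-P\'osa dualities for minors. In \emph{FOCS}, 2024. arXiv:2407.09671.

\bibitem{PPTW25} C.~Paul, E.~Protopapas, D.~M.~Thilikos, and S.~Wiederrecht. The Local Structure Theorem for Graph Minors with finite index. arXiv:2507.02769, 2025.

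\bibitem{PTW26} E.~Protopapas, D.~M.~Thilikos, and S.~Wiederrecht. The Erd\H{o}s-P\'osa property for colorful minors. arXiv:2609.04956, 2026.

\bibitem{RS86} N.~Robertson and P.~D.~Seymour. Graph Minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41:92--114, 1986.

\bibitem{SST23} I.~Sau, G.~Stamoulis, and D.~M.~Thilikos. $k$-apices of minor-closed graph classes. I. Bounding the obstructions. \emph{J. Combin. Theory Ser. B}, 161, 2023. arXiv:2103.00882.

\bibitem{Tut62} W.~T.~Tutte. A census of planar triangulations. \emph{Canad. J. Math.}, 14:21--38, 1962.

\bibitem{WZ23} M.~W{\l}odarczyk and M.~Zehavi. Planar Disjoint Paths, treewidth, and kernels. In \emph{FOCS}, 2023. arXiv:2307.06792.

\end{thebibliography}

\end{document}
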